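# A short proof that the automorphism group of a free group of infinite rank interprets second-order logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tolstykh proved that, for a free group $F$ of infinite rank $\kappa$, the first-order theory of $\operatorname{Aut}(F)$ and the second-order theory of the set $\kappa$ are mutually interpretable, uniformly in $\kappa$. We give a short, self-contained proof. The only facts about free groups that it uses are the universal property and the uniqueness of reduced words. The interpretation is given by explicit formulas without parameters.

## 1. Introduction

We work in ZFC, and second-order logic has its full semantics. We reprove the following theorem.

**Theorem A** (Tolstykh [T1]). *There are computable maps $\chi\mapsto\chi^*$, from second-order sentences of the empty language to first-order sentences of the language of groups, and $\theta\mapsto\theta^\dagger$, in the opposite direction, with the following property. For every infinite cardinal $\kappa$, if $F$ is the free group of rank $\kappa$, then*
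$$\kappa\models\chi\iff \operatorname{Aut}(F)\models\chi^*,\qquad \operatorname{Aut}(F)\models\theta\iff\kappa\models\theta^\dagger .$$

In particular, the automorphism groups of two free groups of infinite rank are elementarily equivalent if and only if the ranks are second-order equivalent as sets.

### Previous work

Shelah [Sh] interpreted second-order logic in the endomorphism semigroups of free algebras of sufficiently large infinite rank, and raised the same problem for automorphism groups. Theorem A solves it for the variety of all groups. The only earlier proof I know is Tolstykh's, which has two main stages. (Section numbers in [T1] refer to the arXiv version.)

The first stage defines the inner automorphisms in $\operatorname{Aut}(F)$ ([T1, §§1–4]; see also [T2]). It starts from the Dyer–Scott classification of automorphisms of prime order. It then proves a conjugacy criterion for certain involutions, studies conjugacy classes of pairwise non-commuting involutions, and isolates one such class, using a theorem of Magnus along the way. Tolstykh later characterized the nontrivial inner automorphisms as the elements whose conjugacy classes have least cardinality among nontrivial classes [T3]. That description is not a first-order formula.

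The second stage recognizes a basis [T1, §§5–6]. It defines primitive elements, using the Lyndon–Schützenberger theorem, and then free factors and free decompositions. Finally it gives first-order conditions on a tuple of parameters which guarantee that the tuple determines a basis.

### What is new

Identify $F$ with its group of inner automorphisms. We prove the following statement directly, and Theorem A follows by routine translation.

**Theorem B.** *Let $F$ be a free group of infinite rank and let $G=\operatorname{Aut}(F)$.*

1. *An element $h\in G$ belongs to $F$ if and only if it satisfies the following first-order condition.*

   > $I(h)$: *every $g\neq1$ has conjugates $g_1,\dots,g_8$ such that every element commuting with $g_1,\dots,g_8$ commutes with $h$.*

2. *For each $n\geq1$ there is a first-order formula $\rho_n(y_1,\dots,y_n;\bar p)$, independent of $F$, such that the sets it defines, as $\bar p$ ranges over all of $G^{2n+3}$, are exactly the subsets of $F^n$.*

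Part 1 replaces the first stage and needs no classification of involutions. Part 2 makes the second stage unnecessary. Every tuple $\bar p$ defines some relation on $F$, and every relation is defined by some tuple, so we never have to recognize the tuples that come from a basis. Both parts rest on one word equation, solved in Lemma 1.

Several ingredients have precedents, although no result from these sources is assumed.

- The case $S=\varnothing$ of Lemma 1 is the description of a basis in terms of its comultiplication, which goes back to Kan [K].
- Identities of the form $w(xy)=w(x)w(y)$ are used to detect inner automorphisms in [T1, §4] and [T3]. Comparing $h$ with every nontrivial conjugacy class is in the spirit of [T3].
- Lemma 3 combines and extends two devices from [T1, §§4 and 7]: writing an element as a product of two primitive elements, and coding a function by multiplying basis elements by its values.
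- The translation $\theta\mapsto\theta^\dagger$ is essentially the one in [T1, §7].

## 2. A word equation

Fix a basis $X$ of $F$, so that $|X|=|F|=\kappa$. When we define a map on basis elements, those not mentioned are fixed. We need one standard fact.

> $(*)$ If $c,d\in F\setminus\{1\}$ are words in disjoint subsets of $X$, then the only element of $F$ commuting with both is $1$.

To see this, let $Y\subseteq X$, $1\ne c\in\langle Y\rangle$ and $z\notin\langle Y\rangle$. Write the reduced word $z$ as $vy$, where $y\in\langle Y\rangle$ and $v$ ends in a letter outside $Y^{\pm1}$. No letter of $v$ cancels in $zcz^{-1}=v\cdot ycy^{-1}\cdot v^{-1}$, so $zcz^{-1}\neq c$. Thus the centralizer of $c$ in $F$ lies in $\langle Y\rangle$, which gives $(*)$.

In particular, $F$ has trivial centre. We may therefore identify $a\in F$ with the automorphism $w\mapsto awa^{-1}$. Then $F$ is a normal subgroup of $G=\operatorname{Aut}(F)$, and
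$$gag^{-1}=g(a)\qquad(g\in G,\ a\in F).$$
So $g$ commutes with $a$ if and only if $g$ fixes $a$.

**Lemma 1.** *Let $S,B,B'$ be pairwise disjoint subsets of $X$, and let $b\mapsto b'$ be a bijection $B\to B'$. Define $r,s,t\in G$ by*
$$r:x\mapsto x^{-1}\ \ (x\in X\setminus(S\cup B)),\qquad s:b\leftrightarrow b'\ \ (b\in B),\qquad t:b\mapsto bb'\ \ (b\in B).$$
*Then the solutions $w\in F$ of*
$$w\neq1,\qquad r(w)=w,\qquad t(w)=w\cdot s(w)\tag{1}$$
*are exactly the elements $ubu^{-1}$ with $u\in\langle S\rangle$ and $b\in B$.*

*Proof.* These elements satisfy (1), because $r,s,t$ fix $S$ pointwise.

Conversely, let $w$ be a reduced word satisfying (1). The map $r$ acts on reduced words letter by letter, without cancellation. Hence $r(w)=w$ gives $w\in\langle S\cup B\rangle$, and so $s(w)\in\langle S\cup B'\rangle$. In the word $w\cdot s(w)$, therefore, every letter from $B^{\pm1}$ precedes every letter from $(B')^{\pm1}$. This remains true after reduction.

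On the other hand, $t(w)$ is obtained from $w$ by replacing each $b$ with $bb'$ and each $b^{-1}$ with $(b')^{-1}b^{-1}$. The resulting word is already reduced, since two adjacent replacements can cancel only if the original letters were mutually inverse. Comparing it with $w\cdot s(w)$, we see that $w$ contains no letter from $B^{-1}$ and at most one occurrence of a letter from $B$.

If there is no such occurrence, the last equation in (1) reads $w=w^2$, contradicting $w\neq1$. So $w=ubv$ with $b\in B$ and $u,v\in\langle S\rangle$. The equation now reads $ubb'v=ubv\cdot ub'v$, whence $vu=1$. ∎

## 3. Defining the inner automorphisms

**Lemma 2.** *Let $S\subseteq X$ be finite, and let $G_S$ be the group of automorphisms fixing $S$ pointwise. If $h\in G$ centralizes $G_S$, then $h\in F$.*

*Proof.* Choose distinct $b,b'\in X\setminus S$, and apply Lemma 1 with $B=\{b\}$ and $B'=\{b'\}$. The automorphisms $r,s,t$ lie in $G_S$, so they commute with $h$. Since $b$ satisfies (1), so does $h(b)$. Hence $h(b)=ubu^{-1}$ for some $u\in\langle S\rangle$.

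Both $u$ and $h$ centralize $G_S$. Thus $k=u^{-1}h$ centralizes $G_S$ and fixes $b$. For each $x\in X\setminus\{b\}$, the automorphism $t_x:b\mapsto bx$ lies in $G_S$, so
$$b\cdot k(x)=k(t_x(b))=t_x(k(b))=bx .$$
Therefore $k$ fixes every element of $X$, and $h=u\in F$. ∎

**Proof of Theorem B(1).** Suppose that $I(h)$ holds, and apply it to any $g\in F\setminus\{1\}$. The conjugates $g_1,\dots,g_8$ lie in $F$, hence in $\langle S\rangle$ for some finite $S\subseteq X$. Every element of $G_S$ commutes with them, and therefore with $h$. By Lemma 2, $h\in F$.

Conversely, let $h\in F$ and $g\in G\setminus\{1\}$. Choose $a\in F$ with $g(a)\neq a$. Then
$$c=g(a)\,a^{-1}=g\cdot(aga^{-1})^{-1}$$
is a nontrivial element of $F$ and a quotient of two conjugates of $g$. Let $d$ be the image of $c$ under a permutation of $X$, chosen so that $c$ and $d$ are words in disjoint subsets of $X$. The four elements
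$$c,\qquad d,\qquad hch^{-1},\qquad hdh^{-1}$$
of $F$ are conjugate to $c$ in $G$, so each is a quotient of two conjugates of $g$. Let $g_1,\dots,g_8$ be the conjugates of $g$ that occur.

Suppose that $k\in G$ commutes with $g_1,\dots,g_8$. Then $k$ fixes the four elements, so
$$k(h)\,c\,k(h)^{-1}=hch^{-1},\qquad k(h)\,d\,k(h)^{-1}=hdh^{-1}.$$
Thus the element $h^{-1}\cdot k(h)$ of $F$ commutes with $c$ and $d$. By $(*)$, $k(h)=h$, which means that $k$ commutes with $h$. This proves $I(h)$. ∎

## 4. Defining all relations on $F$

Since $\kappa$ is infinite, we can index the basis as $X=\{x_{i,m}:i<\kappa,\ m<\omega\}$. From now on let
$$B=\{x_{i,0}:i<\kappa\}.$$

**Lemma 3.** *For every function $f:B\to F$ there are $\alpha,\beta\in G$ such that $f(b)=\alpha(b)^{-1}\beta(b)$ for all $b\in B$.*

*Proof.* Let $F_m=\langle x_{i,l}:i<\kappa,\ l<m\rangle$. These subgroups form an increasing chain with $F_0=1$ and union $F$. For each $i$, choose $m_i\geq1$ with $f(x_{i,0})\in F_{m_i}$. Define an automorphism $\alpha$ and an endomorphism $\gamma$ by
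$$\alpha:x_{i,0}\leftrightarrow x_{i,m_i},\qquad \gamma:x_{i,m_i}\mapsto x_{i,m_i}\,f(x_{i,0})\qquad(i<\kappa).$$

We show by induction that $\gamma$ restricts to an automorphism of each $F_m$. This is trivial for $m=0$. Suppose that $\gamma|_{F_m}$ has inverse $\delta$. For each $i$ we have $\gamma(x_{i,m})=x_{i,m}v_i$ with $v_i\in F_m$, possibly trivial. Extending $\delta$ by $x_{i,m}\mapsto x_{i,m}\,\delta(v_i)^{-1}$ gives an inverse of $\gamma|_{F_{m+1}}$.

Hence $\gamma\in G$. Put $\beta=\gamma\alpha$. Then $\beta(b)=\alpha(b)f(b)$ for all $b\in B$. ∎

**Proof of Theorem B(2).** Let $\bar p=(r,s,t,\alpha_1,\beta_1,\dots,\alpha_n,\beta_n)$ be a tuple of variables. Write ${}^g w$ for the group term $gwg^{-1}$, which equals $g(w)$ when $w\in F$. Let $\rho_n(y_1,\dots,y_n;\bar p)$ be the formula
$$\exists w\,\Big[\,I(w)\ \wedge\ w\neq1\ \wedge\ {}^r w=w\ \wedge\ {}^t w=w\cdot{}^s w\ \wedge\ \bigwedge_{j=1}^n y_j=({}^{\alpha_j}w)^{-1}\cdot{}^{\beta_j}w\,\Big].$$

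The formula $I$ defines the normal subgroup $F$. So, whatever the value of $\bar p$, the formula $\rho_n$ defines a subset of $F^n$. If $r=s=t=1$, it defines the empty set.

Now let $R\subseteq F^n$ be nonempty. Since $|R|\leq\kappa=|B|$, there are functions $f_1,\dots,f_n:B\to F$ with
$$R=\{(f_1(b),\dots,f_n(b)):b\in B\}.$$
Take $r,s,t$ from Lemma 1, with $S=\varnothing$ and $x_{i,0}'=x_{i,1}$. The first four conjuncts then say exactly that $w\in B$. Take $\alpha_j,\beta_j$ from Lemma 3 applied to $f_j$. With these values, $\rho_n$ defines $R$. ∎

## 5. Proof of Theorem A

**From second-order logic to $G$.** Let $\chi$ be a second-order sentence of the empty language. After replacing functions by their graphs, we may assume that all its second-order variables are relation variables. Form $\chi^*$ as follows.

- Relativize every individual quantifier to $I$.
- Replace each quantifier over an $n$-ary relation variable $R$ by a block of unrestricted quantifiers of the same kind over $2n+3$ new variables $\bar p_R$.
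- Replace each atomic formula $R(y_1,\dots,y_n)$ by $\rho_n(y_1,\dots,y_n;\bar p_R)$.

By Theorem B, the individual variables now range over $F$, and the relations coded by $\bar p_R$ range over exactly the subsets of $F^n$. By induction on subformulas, $G\models\chi^*$ if and only if $\chi$ holds in the set $F$. Since $|F|=\kappa$, this is equivalent to $\kappa\models\chi$.

**From $G$ to second-order logic.** For a binary operation $\cdot$ on $\kappa$ and a subset $Y\subseteq\kappa$, let $\mathrm{Free}(\cdot,Y)$ be the second-order formula saying that:

- $(\kappa,\cdot)$ is a group, and there is a bijection $Y\to\kappa$;
- for every group operation $\star$ on $\kappa$, every map $Y\to\kappa$ extends to a unique homomorphism $(\kappa,\cdot)\to(\kappa,\star)$.

Since $|F|=\kappa$, there is a copy of $(F,X)$ with underlying set $\kappa$, and it satisfies this formula. Conversely, suppose that $\mathrm{Free}(\cdot,Y)$ holds. A bijection between $Y$ and the basis of that copy extends to homomorphisms in both directions, and these are mutually inverse by uniqueness. So $(\kappa,\cdot)\cong F$.

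Given a first-order sentence $\theta$ of the language of groups, rewrite it so that all its atomic formulas have the form $g=h$ or $gh=k$. Regard its variables as unary function variables, and relativize its quantifiers to the automorphisms of $(\kappa,\cdot)$. Read $g=h$ as $\forall x\ g(x)=h(x)$, and $gh=k$ as $\forall x\ g(h(x))=k(x)$. Call the result $\theta'(\cdot)$, and put
$$\theta^\dagger:=\ \exists\,{\cdot}\ \exists Y\ \big(\mathrm{Free}(\cdot,Y)\wedge\theta'(\cdot)\big).$$
Then $\kappa\models\theta^\dagger$ if and only if $G\models\theta$.

Both translations are computable, and neither depends on $\kappa$. ∎

**Remark.** The condition that two tuples define the same relation through $\rho_n$ is first-order. So Theorem B also gives an interpretation of structures: $G$ interprets, without parameters and uniformly in $\kappa$, the group $F$ together with all its finitary relations and the action of $G$. Bases, free factors and free decompositions are second-order notions over $F$. Their interpretability, an intermediate step in [T1], is therefore a consequence here.
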